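\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand*{\Star}{$^*$\nobreakdash-}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Mult}{\mathcal M}
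\newcommand*{\U}{\mathcal U}
\newcommand*{\PU}{\mathcal{PU}}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\Id}{\textup{Id}}
\newcommand*{\Ad}{\textup{Ad}}
\newcommand*{\Conj}{\textup{Conj}}
\newcommand*{\ima}{\textup i}
\newcommand*{\Corr}{\mathfrak{Corr}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title[A Wigner theorem for the correspondence category]{A Wigner theorem for the correspondence category of $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Separable $\Cst$-algebras and isomorphism classes of correspondences form an ordinary category.  We show that its only self-equivalences are the identity and complex conjugation.  No linearity, continuity or compatibility with unitary intertwiners is assumed: we recover the intertwiners from the isomorphism classes by a gluing construction.  The same holds for nuclear, exact and type~I $\Cst$-algebras.

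  We then compute the symmetry $3$-group of the correspondence $2$-category.  Its homotopy groups are $\Z/2$, $0$ and~$\T$.  This classifies the actions of discrete groups on the correspondence $2$-category, and hence the possible twists of the notion of a weak group action on $\Cst$-algebras.  Every such twist combines antilinearity with a scalar $3$-cocycle.
\end{abstract}
\subjclass[2020]{46L08, 46L55, 46M15, 18N10}
\keywords{Correspondence, Morita equivalence, bicategory, self-equivalence, Wigner's Theorem, twisted action, anomaly}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A \emph{symmetry} of a Hilbert space, in the sense of quantum mechanics, is a permutation of its lines that preserves transition probabilities.  Wigner's Theorem says that it comes from a unitary or antiunitary operator, which is unique up to a scalar.  This settles how the notion of a unitary representation of a group~$G$ may be twisted.  Some elements of~$G$ may act antilinearly, the multiplication law may involve a scalar $2$-cocycle, and there is no further possibility.

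We are going to answer the same question for group actions on $\Cst$-algebras.  Buss, Meyer and Zhu~\cite{BMZ} explain the known twisted actions through the $2$-category $\Corr(2)$ of $\Cst$-algebras, correspondences and unitary intertwiners (see also~\cite{Landsman}).  A weak action of~$G$ is a morphism from~$G$ to $\Corr(2)$.  This is the same as a saturated Fell bundle, and it includes Busby--Smith twisted actions.  Two further twists are in use, however.  Symmetries may be antilinear (see~\cite{FreedMoore}), and the associativity law may fail by a scalar $3$-cocycle, called an anomaly (see \cite{GIP,Jones}).  In both cases, $G$ acts on the $2$-category $\Corr(2)$ itself, and the twisted actions are the fixed points.  To find all twists of this kind, we must find all symmetries of $\Corr(2)$.

There is a coarser structure for which the question makes sense.  Identifying isomorphic correspondences gives an ordinary category $\Corr(1)$.  This is the category used in~\cite{EKQR} to study imprimitivity theorems.  It has no linear structure, no topology and no intertwiners, and it seems too poor to support a theory of group actions.  For instance, the object~$\C$ has no non-trivial automorphism in $\Corr(1)$, whereas the weak actions of~$\Z^2$ on~$\C$ produce all rotation algebras.

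Our first result is that $\Corr(1)$, taken as a whole, loses nothing.  For separable $\Cst$-algebras, \emph{every self-equivalence of $\Corr(1)$ is uniquely isomorphic either to the identity or to complex conjugation} (Theorem~\ref{the:rigidity}).  Thus the position of a $\Cst$-algebra in this abstract category determines it up to Morita equivalence and passage to the opposite algebra.  The theorem also applies to the subcategories of nuclear, exact and type~I $\Cst$-algebras.  It has no formal reason to be true.  The analogous category of $\R$-actions has a further self-equivalence, given by Takai duality, and the analogous category of $\Cst$-algebras over a space has self-equivalences given by Dixmier--Douady classes.

The study of self-equivalences of familiar categories goes back to Freyd~\cite{Freyd}.  The closest precedent that we know is the theorem of Clark and Bergman~\cite{ClarkBergman} that the opposite ring gives the only non-trivial self-equivalence of the category of rings.  There are similar results for schemes~\cite{vDdB} and for $\infty$-categories~\cite{Toen}.  For rings, elements may be read off as arrows out of a free ring.  In $\Corr(1)$, arrows out of a free algebra only give elements up to unitary conjugacy, and conjugacy classes can be neither added nor multiplied.

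We use gluing instead.  Let $B_1,\dotsc,B_n$ be $\Cst$-algebras with a common quotient~$A$.  As in Milnor's patching of projective modules~\cite[\S2]{Milnor}, correspondences into the~$B_i$ may be glued along unitary multipliers of~$A$.  If the pieces have only scalar automorphisms, then the \emph{isomorphism class} of the result remembers the gluing unitaries up to scalars.  Two pieces give the projective unitary group of~$A$ as a set, and three pieces give its multiplication.  The main point is that the required rigidity of a piece, which is a statement about intertwiners, can be tested with isomorphism classes alone.  Once we have the unitary groups, we pass to projections, following Dye~\cite{Dye}, and apply Uhlhorn's form of Wigner's Theorem~\cite{Uhlhorn}.

Our second result describes all the higher symmetries.  The self-equivalences of $\Corr(2)$, the transformations between them and the modifications between those form a $3$-group.  \emph{Its homotopy groups are $\Z/2$, $0$ and~$\T$} (Theorems \ref{the:two_symmetries} and~\ref{the:centre}).  In particular, every symmetry of $\Corr(1)$ lifts to $\Corr(2)$, uniquely up to equivalence.

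As a consequence, an action of a discrete group~$G$ on $\Corr(2)$ is classified by a homomorphism $\varphi\colon G\to\Z/2$ and a class in $H^3(G,\T_\varphi)$, taken up to inversion (Theorem~\ref{the:twists}).  So antilinearity and anomalies exhaust the possible twists.  This is the answer in Wigner's Theorem, with the degree of the cocycle raised by one.

\section{The correspondence category}
\label{sec:category}

We fix our notation and collect the structure that is easily seen to be preserved by an equivalence of correspondence categories.

\subsection{Correspondences and their isomorphism classes}

A \emph{correspondence} $E\colon A\to B$ between separable $\Cst$-algebras is a countably generated Hilbert $B$-module with a non-degenerate \Star{}homomorphism $A\to\Bound(E)$.  The composite with $F\colon B\to C$ is $F\circ E\defeq E\otimes_BF$.  Separable $\Cst$-algebras, correspondences and unitary bimodule maps form a weak $2$-category $\Corr(2)$, see~\cite{BMZ}.  Let $\Corr(1)$ be the category with the same objects and with isomorphism classes of correspondences as arrows.  We use the same symbol for a correspondence and its class.  The invertible arrows are the imprimitivity bimodules \cite[Lemma~2.4]{EKQR}.  The zero algebra is a zero object.

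A \emph{\Star{}representation} of~$A$ on~$B$ is a non-degenerate \Star{}homomorphism $f\colon A\to\Mult(B)$.  We also write~$f$ for its extension to $\Mult(A)$.  It turns~$B$ into a correspondence $[f]\colon A\to B$.  Let $\U(B)$ be the unitary group of $\Mult(B)$, and let $\PU(B)\defeq\U(B)/\T$ for $B\neq0$.  We have $[f]\cong[g]$ if and only if $g=\Ad_u\circ f$ for some $u\in\U(B)$; then we write $f\sim g$.

A correspondence $\C\to A$ is just a Hilbert $A$-module.  Let $\eta_A$ denote the unital map $\C\to\Mult(A)$ and also the associated module~$A$.  For $E\colon A\to B$, the composite $|E|\defeq E\circ\eta_A$ is the underlying Hilbert module of~$E$.  Hence
\begin{equation}
  \label{eq:pointed}
  E\cong[f]\text{ for some \Star{}representation }f
  \quad\iff\quad E\circ\eta_A\cong\eta_B.
\end{equation}
If such an~$E$ is invertible, then~$f$ is a \Star{}isomorphism $A\to B$.

The conjugate algebra~$\bar A$ is~$A$ with the conjugate scalar multiplication.  It is isomorphic to the opposite algebra by $a\mapsto a^*$.  Conjugating the scalar multiplication on correspondences as well, we get a strict involution~$\Conj$ of $\Corr(2)$, and hence of $\Corr(1)$.

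\begin{definition}
  A class~$\A$ of separable $\Cst$-algebras is \emph{admissible} if
  \begin{itemize}
  \item it contains~$\C$ and is closed under Morita equivalence, ideals and quotients;
  \item it contains~$B$ whenever there is a split extension $0\to J\to B\to A\to0$ with $A\in\A$ and~$J$ separable and of type~I.
  \end{itemize}
  Let $\Corr_\A(1)$ and $\Corr_\A(2)$ be the full subcategories with objects in~$\A$.
\end{definition}

\begin{example}
  \label{exa:classes}
  The class of all separable $\Cst$-algebras is admissible.  So are its subclasses of exact, of nuclear and of type~I algebras, by the standard permanence properties (see~\cite{BrownOzawa} for the first two).  All four classes are closed under conjugation.
\end{example}

\subsection{Normalised equivalences}

\begin{lemma}
  \label{lem:complex_numbers}
  A non-zero object~$D$ of $\Corr(1)$ is isomorphic to~$\C$ if and only if its endomorphism monoid is commutative.
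\end{lemma}

\begin{proof}
  The endomorphism monoid of~$\C$ is $\N\cup\{\infty\}$ under multiplication.  Conversely, let the endomorphisms of~$D$ commute.  View two irreducible representations $H_1,H_2$ as arrows $D\to\C$, and let $e_i\defeq\eta_D\circ H_i$.  Then $H_1\circ e_2\circ e_1$ is a non-zero multiple of~$H_1$, and $H_1\circ e_1\circ e_2$ is a non-zero multiple of~$H_2$.  So $H_1\cong H_2$.  A separable $\Cst$-algebra with a unique irreducible representation is the algebra of compact operators on a Hilbert space~\cite{Rosenberg}.
\end{proof}

The next observation is known, see~\cite{EKQ}.

\begin{lemma}
  \label{lem:cokernel}
  Let $E\colon D\to B$ be a correspondence and let $I_E\subseteq B$ be the ideal generated by its inner products.  The quotient map $B\to B/I_E$ is a cokernel of~$E$.  Every ideal of~$B$ is of the form~$I_E$ with $D=\C$.
\end{lemma}

\begin{proof}
  We have $E\otimes_BF=0$ if and only if $I_E\cdot F=0$, that is, $F$ comes from a correspondence defined on $B/I_E$.  Two such correspondences are isomorphic over $B/I_E$ if and only if they are isomorphic over~$B$.  For the last claim, view an ideal as a Hilbert $B$-module.
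\end{proof}

Let $\A$ and~$\B$ be admissible.  We call an equivalence $\Phi\colon\Corr_\A(1)\to\Corr_\B(1)$ \emph{normalised} if $\Phi(\C)=\C$ and $\Phi(\eta_A)=\eta_{\Phi(A)}$ for all~$A$.  In that case, we abbreviate $A'\defeq\Phi(A)$.  An \emph{image} of a \Star{}representation~$f$ is a \Star{}representation~$f'$ with $[f']=\Phi[f]$.

\begin{lemma}
  \label{lem:normalised}
  Any equivalence $\Corr_\A(1)\to\Corr_\B(1)$ is isomorphic to a normalised one.  A normalised equivalence~$\Phi$ has the following properties.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item Any \Star{}representation of~$A$ on~$B$ has an image, which is unique up to~$\sim$.  Any \Star{}representation of~$A'$ on~$B'$ is an image.
  \item The images of a surjection $B\to A$ are surjections $B'\to A'$.
  \item There is a lattice isomorphism $I\mapsto I'$ between the ideals of $B$ and~$B'$ with $\ker(f')=(\ker f)'$ for all \Star{}representations~$f$ of~$B$.
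  \item There are \Star{}isomorphisms $(A\oplus\C)'\cong A'\oplus\C$ under which $f'\oplus\Id_\C$ is an image of $f\oplus\Id_\C$ for all~$f$.
  \item There are a normalised quasi-inverse~$\Psi$ and a natural isomorphism $\Psi\Phi\cong\Id$ that consists of \Star{}isomorphisms.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:complex_numbers}, we may arrange that $\Phi(\C)=\C$.  The cokernel of~$\eta_A$ vanishes.  So the same holds for $P\defeq\Phi(\eta_A)$, that is, $P$ is a full Hilbert $\Phi(A)$-module.  Then~$P$ is an isomorphism $\Comp(P)\to\Phi(A)$ whose composite with $\eta_{\Comp(P)}$ is the module~$P$.  Replacing $\Phi(A)$ by $\Comp(P)$ normalises~$\Phi$.

  Now~(1) follows from~\eqref{eq:pointed}.  A surjection $q\colon B\to A$ is a cokernel.  Hence $\Phi[q]$ is a cokernel, that is, a quotient map followed by an invertible arrow.  This invertible arrow satisfies~\eqref{eq:pointed}, so it is a \Star{}isomorphism.  This gives~(2).  By Lemma~\ref{lem:cokernel}, ideals of~$B$ correspond to cokernels with source~$B$, and $I\subseteq\ker f$ if and only if~$[f]$ factors through $B\to B/I$.  This gives~(3).

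  The images of the two coordinate projections of $A\oplus\C$ are surjections onto $A'$ and~$\C$ with complementary kernels.  They provide the isomorphism in~(4).  A direct sum with its projections is a product in $\Corr(1)$, which implies the claim about $f\oplus\Id_\C$.  For~(5), normalise any quasi-inverse.  Since~$\C$ has no non-trivial automorphism, naturality for~$\eta_A$ shows that the components of any natural isomorphism $\Psi\Phi\cong\Id$ satisfy~\eqref{eq:pointed}.
\end{proof}

\section{Gluing correspondences}
\label{sec:gluing}

In this section, we show that a normalised equivalence induces isomorphisms between unitary groups.  First we describe the gluing construction, and then we transport it along the equivalence.

\subsection{Branches and stars}

\begin{definition}
  Let $A\neq0$, and let~$D$ be a $\Cst$-algebra with a character $\varepsilon\colon D\to\C$.  A \emph{branch} over~$A$ with \emph{source} $(D,\varepsilon)$ is a triple $(B,q,\iota)$, where $q\colon B\to A$ is a surjection and~$\iota$ is a \Star{}representation of~$D$ on~$B$ with $q\circ\iota=\eta_A\circ\varepsilon$.  Its \emph{isotropy group} is
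  \[
  N\defeq\{q(v): v\in\U(B)\text{ commutes with }\iota(D)\}\subseteq\U(A).
  \]
  It contains~$\T$.  The branch is \emph{rigid} if $N=\T$.
\end{definition}

Replacing $q$ or~$\iota$ by an equivalent \Star{}representation conjugates~$N$.  Composing~$\iota$ with a surjection onto~$D$ does not change~$N$.  So neither operation affects rigidity.

\begin{example}
  \label{exa:standard}
  Let $\Comp\defeq\Comp(\ell^2)$ and $J\defeq\Cont_0((0,1],\Comp)$.  Let~$D_0$ be the unitalisation of~$J$ and let~$\varepsilon_0$ be its unique character.  For a non-degenerate representation~$\pi$ of~$A$ on~$\ell^2$, let
  \[
  B_\pi\defeq\{(a,x)\in A\oplus\Cont([0,1],\Bound(\ell^2)) : x-\pi(a)\in J\}.
  \]
  This is a split extension of~$A$ by~$J$.  The projection to~$A$ and the unital extension of the inclusion $J\to B_\pi$ make it a branch with source $(D_0,\varepsilon_0)$.  We call it a \emph{standard} branch.

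  If~$\pi$ is faithful, then~$B_\pi$ is rigid.  Indeed, let $v\in\U(B_\pi)$ commute with~$J$.  Its value at $t\in(0,1]$ commutes with~$\Comp$, so it is a scalar~$\lambda_t$.  For $a\in A$, the second component of $v\cdot(a,\pi(a))$ is a continuous function with values $\lambda_t\pi(a)$ for $t>0$ and $\pi(q(v)a)$ for $t=0$.  Hence~$\lambda_t$ has a limit~$\lambda$ for $t\to0$, and $q(v)=\lambda$.
\end{example}

\begin{definition}
  A \emph{star} is a branch $(B,q,\iota)$ with a decomposition $\ker q=J_1\oplus\dotsb\oplus J_n$ into ideals.  For a non-empty subset $S\subseteq\{1,\dotsc,n\}$, let $p_S\colon B\to B_S$ be the quotient by $\sum_{j\notin S}J_j$.  Then~$B_S$ is again a star, called a \emph{substar}.  For $S=\{i\}$, we get the \emph{$i$th branch} $(B_i,q_i,\iota_i)$ of the star, with isotropy group~$N_i$.

  The \emph{restriction} of a correspondence $E\colon D\to B$ to~$B_S$ is $[p_S]\circ E$.  A \emph{gluing} of the star is an arrow $D\to B$ in $\Corr(1)$ that restricts to~$[\iota_i]$ on~$B_i$ for each~$i$.
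\end{definition}

A star is the fibre product of its branches over~$A$.  Conversely, the fibre product of finitely many branches with the same source is a star.  Adding a standard branch to a star gives a split extension by~$J$, so that we stay inside any admissible class.

For $u=(u_1,\dotsc,u_n)\in\U(A)^n$, let
\[
E(u)\defeq\{(b_1,\dotsc,b_n)\in B_1\oplus\dotsb\oplus B_n : u_1q_1(b_1)=\dotsb=u_nq_n(b_n)\}.
\]
This is a Hilbert $B$-module for the componentwise multiplication and the inner product $(b_i^*c_i)_i$.  The algebra~$D$ acts on it through $(\iota_i)_i$ because $q_i(\iota_i(d))$ is the scalar $\varepsilon(d)$.  The $i$th coordinate map identifies the restriction of $E(u)$ to~$B_i$ with~$[\iota_i]$.  Thus $E(u)$ is a gluing.  Its restriction to~$B_S$ is $E((u_i)_{i\in S})$, and $E(1,\dotsc,1)=[\iota]$.

\begin{lemma}
  \label{lem:patching}
  Let~$B$ be a star over~$A$.
  \begin{enumerate}[label=\textup{(\arabic*)}]
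  \item Any Hilbert $B$-module~$E$ is the fibre product of the modules $E_i\defeq E\otimes_BB_i$ over $E_A\defeq E\otimes_BA$.
  \item Any gluing is of the form $E(u)$.  We have $E(u)\cong E(v)$ if and only if there is $w\in\U(A)$ with $v_i\in wu_iN_i$ for all~$i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The submodules $EJ_j$ are mutually orthogonal.  We have $E_i=E/\sum_{j\ne i}EJ_j$ and $E_A=E/\sum_jEJ_j$.  So the kernel of $E_i\to E_A$ is a copy of $EJ_i$.  Hence both~$E$ and the fibre product are extensions of~$E_A$ by $\bigoplus_jEJ_j$, and the canonical map between them is bijective.

  Let~$E$ be a gluing.  Choose isomorphisms $[\iota_i]\to E_i$.  They induce unitaries $\psi_i\colon A\to E_A$, and~(1) identifies~$E$ with $E(u)$ for $u_i\defeq\psi_1^{-1}\psi_i$.

  An isomorphism $E(u)\to E(v)$ restricts to automorphisms of the~$[\iota_i]$.  So it has the form $(b_i)\mapsto(x_ib_i)$, where $x_i\in\U(B_i)$ commutes with $\iota_i(D)$.  Such a map sends $E(u)$ onto $E(v)$ if and only if $v_iq_i(x_i)u_i^{-1}$ is independent of~$i$.
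\end{proof}

In particular, the class of $E(u)$ only depends on the images of the~$u_i$ in $\PU(A)$.  The second and third parts of the next corollary are our test for rigidity.

\begin{corollary}
  \label{cor:gluings}
  Let~$B$ be a star with $n$ branches.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item For $i\neq j$, the gluings $E(u)$ and $E(v)$ have the same restriction to $B_{\{i,j\}}$ if and only if $N_iu_i^{-1}u_jN_j=N_iv_i^{-1}v_jN_j$.
  \item Let~$B_1$ be rigid.  Then $(u_jN_j)_{j\ge2}\mapsto E(1,u_2,\dotsc,u_n)$ is a bijection from $\prod_{j\ge2}\U(A)/N_j$ to the set of gluings.  Two gluings have the same $j$th coordinate if and only if they have the same restriction to $B_{\{1,j\}}$.
  \item Let $n=3$ and let $B_2$ and~$B_3$ be rigid.  If gluings are determined by their restrictions to $B_{\{1,2\}}$ and $B_{\{1,3\}}$, then~$B_1$ is rigid.
  \end{enumerate}
\end{corollary}

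\begin{proof}
  Statements (1) and~(2) are immediate from Lemma~\ref{lem:patching}.  For~(3), let $x\in N_1$.  By~(1), the gluings $E(1,x,1)$ and $E(1,1,1)$ agree on both substars.  So they are isomorphic, and there is~$w$ with $x\in w\T$ and $1\in w\T$.  Hence $x\in\T$.
\end{proof}

We also need to push gluings forward.  When several stars occur, we indicate the star by a subscript.

\begin{lemma}
  \label{lem:push}
  Let $X$ and~$Y$ be stars over $A$ and~$C$ with the same source.  Let the branches of~$Y$ be indexed by a subset~$S$ of the index set of~$X$.  Let $F\colon X\to\Mult(Y)$ and $f\colon A\to\Mult(C)$ be \Star{}representations with $F\iota_X=\iota_Y$ and $q_YF=fq_X$.  Assume that $p_iF$ factors through a map $F_i\colon X_i\to\Mult(Y_i)$ for each $i\in S$.  Then
  \[
  [F]\circ E_X(u)\cong E_Y\bigl((f(u_i))_{i\in S}\bigr).
  \]
\end{lemma}

\begin{proof}
  Map $(b_i)\otimes y$ to $(F_i(b_i)p_i(y))_{i\in S}$.  This lies in the right hand side because $f(u_i)\,q_i\bigl(F_i(b_i)p_i(y)\bigr)=f\bigl(u_iq_i(b_i)\bigr)q_Y(y)$ is independent of~$i$.  We get a bimodule map that preserves inner products.  Its restriction to each~$Y_i$ is unitary because~$F_i$ is non-degenerate.  So it is unitary by Lemma~\ref{lem:patching}(1).
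\end{proof}

\subsection{Recovering the unitary groups}

Fix a normalised equivalence $\Phi\colon\Corr_\A(1)\to\Corr_\B(1)$.  Let $(B,q,\iota)$ be a branch with source $(D,\varepsilon)$ and $B,D\in\A$.  Choose images $q'$, $\iota'$ and~$\varepsilon'$.  Then $q'\iota'\sim\eta_{A'}\varepsilon'$.  This is an equality because the right hand side takes scalar values.  So $(B',q',\iota')$ is a branch over~$A'$, which we call an \emph{image} of the given one.  Whether it is rigid does not depend on the choices.

If~$B$ is a star, then so is~$B'$, with the ideals~$J_i'$ of Lemma~\ref{lem:normalised}(3).  An image of~$p_S$ is a surjection with kernel $\sum_{j\notin S}J_j'$, and we use it to identify $(B_S)'$ with $(B')_S$.  Since cokernels are epimorphisms, the substar $(B')_S$ is then an image of the substar~$B_S$.  The functor~$\Phi$ is fully faithful.  Hence it maps the gluings of~$B$ bijectively onto those of~$B'$, and it commutes with restriction to substars.  In particular, two gluings agree on~$B_S$ if and only if their images agree on~$B'_S$.  We denote the gluings of~$B'$ by $E'(u)$.  We have $\Phi E(1,\dotsc,1)=E'(1,\dotsc,1)$.

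\begin{lemma}
  \label{lem:rigid_image}
  The images of a rigid branch are rigid.
\end{lemma}

\begin{proof}
  Let $(B,q,\iota)$ be rigid.  Let
  \[
  \tilde D\defeq\{(d,x)\in D'\oplus D_0:\varepsilon'(d)=\varepsilon_0(x)\}.
  \]
  This is a split extension of~$D'$ by~$J$, so it belongs to~$\B$.  It has surjections $r\colon\tilde D\to D'$ and $r_0\colon\tilde D\to D_0$.  Form a star~$X$ over~$A'$ with source~$\tilde D$ and three branches.  The first is $(B',q',\iota'r)$.  The other two are rigid standard branches over~$A'$, with their source changed along~$r_0$.  Then $X\in\B$.

  Take an image of~$X$ under the quasi-inverse~$\Psi$ in Lemma~\ref{lem:normalised}(5).  Its first branch is obtained from $(B,q,\iota)$ by \Star{}isomorphisms, inner automorphisms and a surjective change of source.  So it is rigid.  By Corollary~\ref{cor:gluings}(2), gluings of $\Psi(X)$ are determined by their restrictions to the substars for $\{1,2\}$ and $\{1,3\}$.  Hence the same holds for~$X$.  By Corollary~\ref{cor:gluings}(3), the first branch of~$X$ is rigid, and so is $(B',q',\iota')$.
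\end{proof}

\begin{proposition}
  \label{pro:theta}
  Let~$B$ be a star over~$A$ with at least three rigid branches, and let~$B'$ be an image.  There is a unique group isomorphism $\theta\colon\PU(A)\to\PU(A')$ with
  \[
  \Phi E(u_1,\dotsc,u_n)=E'(\theta u_1,\dotsc,\theta u_n)
  \qquad\text{for all }u_1,\dotsc,u_n\in\PU(A).
  \]
\end{proposition}

\begin{proof}
  Let the first three branches be rigid.  The same then holds for~$B'$.  By Corollary~\ref{cor:gluings}(2), $\Phi$ gives a bijection
  \[
  \prod_{j\ge2}\U(A)/N_j\to\prod_{j\ge2}\U(A')/N_j'
  \]
  that preserves and reflects equality of the $j$th coordinates for each~$j$.  So it is a product of bijections $\theta_j\colon\U(A)/N_j\to\U(A')/N_j'$.  They preserve the trivial cosets.  We must take $\theta\defeq\theta_2$, which proves uniqueness.

  Let $j\ge3$.  A gluing $E(1,u_2,\dotsc,u_n)$ with $u_2=u_j=u$ agrees with $E(1,\dotsc,1)$ on $B_{\{2,j\}}$.  Applying~$\Phi$ and Corollary~\ref{cor:gluings}(1) gives $\theta_j(uN_j)=\theta(u)N_j'$.  Next, $E(1,u,uv,1,\dotsc,1)$ and $E(1,1,v,1,\dotsc,1)$ agree on $B_{\{2,3\}}$.  The same argument gives $\theta(u)^{-1}\theta(uv)=\theta(v)$.  So~$\theta$ is a group isomorphism.  The asserted formula now holds for $u_1=1$.  It follows in general because $E(u)\cong E(1,u_1^{-1}u_2,\dotsc,u_1^{-1}u_n)$.
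\end{proof}

\begin{lemma}
  \label{lem:independent}
  All stars over~$A$ that consist of standard branches, at least three of them rigid, give the same isomorphism~$\theta$ up to inner automorphisms of $\PU(A')$, whichever images are chosen.
\end{lemma}

\begin{proof}
  First fix the star.  If we replace~$q'$ by $\Ad_w\circ q'$, then the new $E'(u)$ is the old $E'((u_iw)_i)\cong E'((w^*u_iw)_i)$.  So~$\theta$ changes to $\Ad_w\circ\theta$.  If we replace~$\iota'$ by $\Ad_v\circ\iota'$, then multiplication by~$v$ maps the old $E'(u)$ isomorphically onto the new $E'((u_iq'(v)^*)_i)$.  So~$\theta$ changes to $\Ad_{q'(v)}\circ\theta$.

  A substar with at least three rigid branches gives the same~$\theta$ as the whole star, by the uniqueness in Proposition~\ref{pro:theta}.  Any two stars as in the statement are substars of their fibre product over~$A$.
\end{proof}

\begin{definition}
  \label{def:lift}
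  A \emph{unitary lift} of~$\Phi$ is a family of group isomorphisms $\theta_A\colon\U(A)\to\U(A')$ for $A\in\A$, such that each \Star{}representation $f\colon A\to\Mult(C)$ has an image~$f'$ with $f'\circ\theta_A=\theta_C\circ f$ on $\U(A)$.
\end{definition}

\begin{proposition}
  \label{pro:lift}
  Any normalised equivalence has a unitary lift.
\end{proposition}

\begin{proof}
  For each $A\ne0$, fix an isomorphism $\theta_A\colon\PU(A)\to\PU(A')$ as in Lemma~\ref{lem:independent}.  We first check the condition in Definition~\ref{def:lift} for these maps.  It is not affected by changing $\theta_A$ and~$\theta_C$ by inner automorphisms.  So we may compute them with any convenient stars of standard branches and any images.

  Let $f\colon A\to\Mult(C)$ be a \Star{}representation with $C\neq0$.  Choose faithful non-degenerate representations $\pi$ of~$A$ and $\rho$ of~$C$ on~$\ell^2$.  Let~$X$ be the star over~$A$ with the branches $X_i=B_\pi$ for $i=1,2,3$ and $X_i=B_{\rho f}$ for $i=4,5,6$.  Let~$Y$ be the star over~$C$ with the branches $Y_i=B_\rho$ for $i=4,5,6$.  Define
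  \[
  F_i\colon B_{\rho f}\to\Mult(B_\rho),\qquad F_i(a,x)\cdot(c,y)\defeq(f(a)c,xy).
  \]
  These maps combine to a \Star{}homomorphism $F\colon X\to\Mult(Y)$.  It is non-degenerate because $F(X)Y$ contains $\ker q_Y$ and~$f$ is non-degenerate.  The assumptions of Lemma~\ref{lem:push} hold.

  Choose images $q_X'$, $q_Y'$, $\iota_X'$ and~$F'$, and use $\iota_Y'\defeq F'\iota_X'$ as the image of~$\iota_Y$.  Any image~$f'$ satisfies $q_Y'F'\sim f'q_X'$, and we choose one for which this is an equality.  For $i=4,5,6$, the map $p_i'F'$ vanishes on~$J_j'$ for $j\neq i$ by Lemma~\ref{lem:normalised}(3).  So Lemma~\ref{lem:push} applies to $F'$ and~$f'$ as well.  Computing $\Phi([F]\circ E_X(u))$ in both ways gives
  \[
  E'_Y\bigl((f'\theta_Au_i)_{i=4,5,6}\bigr)\cong E'_Y\bigl((\theta_Cfu_i)_{i=4,5,6}\bigr).
  \]
  The branches of~$Y'$ are rigid.  Taking $u_4=1$, we get $f'\theta_A=\theta_Cf$ on $\PU(A)$.

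  Finally, $u\mapsto(u,1)$ is a natural isomorphism $\U(A)\cong\PU(A\oplus\C)$.  By Lemma~\ref{lem:normalised}(4), the maps $\theta_{A\oplus\C}$ therefore give a unitary lift.
\end{proof}

\section{Symmetries of the ordinary category}
\label{sec:one_category}

So far, we only have isomorphisms of abstract groups.  Their naturality forces them to come from isomorphisms of $\Cst$-algebras, and these trivialise the equivalence.

\subsection{From unitary groups to $\Cst$-algebras}

We use two classical facts.  Uhlhorn's Theorem~\cite{Uhlhorn} concerns bijections between the sets of rank-one projections on two complex Hilbert spaces of dimension at least three.  If such a bijection preserves orthogonality in both directions, then it is $\Ad_V$ for a unitary or antiunitary operator~$V$.  The theorem of Halmos and Kakutani~\cite{HalmosKakutani} says that any unitary on~$\ell^2$ is a product of four self-adjoint unitaries.

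\begin{proposition}
  \label{pro:linear}
  Let $(\theta_A)$ be a unitary lift of a normalised equivalence.  Each~$\theta_A$ extends uniquely to an $\R$-linear \Star{}isomorphism $t_A\colon\Mult(A)\to\Mult(A')$, and $t_A(A)=A'$.  Either all~$t_A$ are linear or all are conjugate-linear.
\end{proposition}

\begin{proof}
  Let $\chi\defeq\theta_\C$.  This is an automorphism of the abstract group~$\T$, so $\chi(-1)=-1$ and $\chi(\ima)=\pm\ima$.  Naturality for~$\eta_A$ gives $\theta_A(\lambda)=\chi(\lambda)$ for $\lambda\in\T$.  Since~$\theta_A$ preserves involutions, the formula $\theta_A(1-2p)=1-2\hat p$ defines a bijection $p\mapsto\hat p$ between the projections in $\Mult(A)$ and $\Mult(A')$.  It fixes~$0$ and preserves commutativity in both directions.

  The images of the four characters of~$\C^4$ identify $(\C^4)'$ with~$\C^4$.  Naturality for these characters gives $\theta_{\C^4}=\chi\times\chi\times\chi\times\chi$.  So $\hat e=e$ for all projections $e\in\C^4$.  Two commuting projections in $\Mult(A)$ have the form $p=f(e_1)$ and $q=f(e_2)$ for a unital \Star{}homomorphism $f\colon\C^4\to\Mult(A)$ and projections $e_1,e_2$.  Naturality for~$f$ gives $\widehat{pq}=f'(e_1e_2)=\hat p\hat q$.  Hence $p\mapsto\hat p$ preserves orthogonality in both directions.  It is then an order isomorphism, because $p\le q$ means that any projection orthogonal to~$q$ is orthogonal to~$p$.

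  Now let $A=\Comp$.  The algebra~$\Comp'$ is Morita equivalent to~$\C$, so $\Comp'\cong\Comp(H)$ for a separable Hilbert space~$H$.  The map $p\mapsto\hat p$ restricts to a bijection between the rank-one projections, and~$H$ is infinite-dimensional.  Uhlhorn's Theorem gives $V\colon\ell^2\to H$ with $\hat p=\Ad_V(p)$ for all rank-one projections, and hence for all projections.  So $\theta_\Comp$ and $\Ad_V$ agree on self-adjoint unitaries.  These generate the unitary group, so $\theta_\Comp=\Ad_V$.  The operator~$V$ is linear if and only if $\chi(\ima)=\ima$.

  For general $A\neq0$, let~$\pi$ be a faithful \Star{}representation of~$A$ on~$\Comp$.  It has an image with $\pi'\theta_A=\Ad_V\circ\pi$.  Then~$\pi'$ is injective on $\U(A')$ and hence on $\Mult(A')$.  A unital $\Cst$-algebra is the real linear span of its unitaries.  Thus $\pi'(\Mult(A'))=\Ad_V\bigl(\pi(\Mult(A))\bigr)$, and $t_A\defeq(\pi')^{-1}\circ\Ad_V\circ\pi$ is the unique $\R$-linear extension of~$\theta_A$.  Whether it is linear only depends on $\chi(\ima)$.  By $\R$-linearity, the image in Definition~\ref{def:lift} satisfies
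  \begin{equation}
    \label{eq:t_natural}
    f'\circ t_A=t_C\circ f\qquad\text{on }\Mult(A).
  \end{equation}

  It remains to compare the ideals $t_A(A)$ and~$A'$ in $\Mult(A')$.  Suppose that $A'\not\subseteq t_A(A)$.  Then $A'/(A'\cap t_A(A))$ is non-zero.  So~$A'$ has a \Star{}representation on~$\Comp'$ whose extension vanishes on $t_A(A)$.  It is an image of a \Star{}representation~$f$ of~$A$ on~$\Comp$, and~\eqref{eq:t_natural} gives $f(A)=0$.  This contradicts non-degeneracy.  Similarly, if $A\not\subseteq t_A^{-1}(A')$, then there is a \Star{}representation~$f$ of~$A$ on~$\Comp$ that vanishes on $t_A^{-1}(A')$.  Then $f'(A')=0$, which is again impossible.
\end{proof}

\begin{proposition}
  \label{pro:natural}
  The arrows $[t_A]$ form a natural isomorphism $\Id\Rightarrow\Phi$ in the linear case and $\Conj\Rightarrow\Phi$ in the conjugate-linear case.
\end{proposition}

\begin{proof}
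  For $E\colon A\to B$, let $\Phi_0(E)\defeq[t_B]^{-1}\circ\Phi(E)\circ[t_A]$.  In the conjugate-linear case, this is an arrow $\bar A\to\bar B$, and we let $\Phi_0(E)$ be its conjugate instead.  The functor~$\Phi_0$ fixes all objects and all zero arrows.  It fixes all \Star{}representations by~\eqref{eq:t_natural}.  We must show that it fixes all arrows.

  Let $s_A\colon A\to A\oplus\C$ be the correspondence $A\oplus0$.  Its composites with the two coordinate projections are the identity and zero.  This determines~$s_A$ because $A\oplus\C$ is a product.  So $\Phi_0(s_A)=s_A$.

  Let $M_B\defeq(1\otimes e_{11})(B\otimes\Comp)$ be the standard Morita equivalence $B\to B\otimes\Comp$.  By Kasparov's Stabilisation Theorem~\cite{Kasparov}, the Hilbert module~$E$ is the range of a projection~$p$ in $\Bound(\ell^2\otimes B)=\Mult(B\otimes\Comp)$.  The left action becomes a map $\phi\colon A\to p\Mult(B\otimes\Comp)p$.  Then $g(a,\lambda)\defeq\phi(a)+\lambda(1-p)$ is a \Star{}representation of $A\oplus\C$ on $B\otimes\Comp$, and
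  \[
  M_B\circ E\cong p(B\otimes\Comp)\cong[g]\circ s_A.
  \]
  So~$\Phi_0$ fixes $M_B\circ E$ for all~$E$.  In particular, it fixes~$M_B$.  Since~$M_B$ is invertible, $\Phi_0(E)=E$.
\end{proof}

\subsection{The rigidity theorem}

\begin{proposition}
  \label{pro:unique}
  Let~$\A$ be admissible, and view $\Id$ and $\Conj$ as functors $\Corr_\A(1)\to\Corr(1)$.  They are not isomorphic, and they have no non-trivial natural automorphisms.
\end{proposition}

\begin{proof}
  By naturality for~$\eta_A$, any natural isomorphism between these functors consists of \Star{}isomorphisms.

  Identify $\Cont(S^2)$ with its conjugate by pointwise conjugation.  Then $\Conj$ fixes all point evaluations.  So an isomorphism $\Id\Rightarrow\Conj$ would be the identity on $\Cont(S^2)$.  By naturality for Hilbert modules, each line bundle on~$S^2$ would be isomorphic to its conjugate.  This fails for the Hopf bundle.

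  For the second claim, it suffices to treat a natural automorphism of~$\Id$.  Let $A\neq0$, and let $(B,q,\iota)$ be a star over~$A$ with two rigid standard branches.  Represent the components at $B$ and~$D_0$ by \Star{}automorphisms $\beta$ and~$\delta$.  Naturality gives $\beta\iota\sim\iota\delta$, and we choose~$\beta$ with $\beta\iota=\iota\delta$.  By naturality for quotient maps, $\beta$ preserves all ideals, and the induced automorphism~$\alpha$ of~$A$ represents the component at~$A$.  Let~$Y$ be the star $(B,q,\iota\delta)$, whose branches are rigid.  Lemma~\ref{lem:push} and naturality give
  \[
  E_Y(1,\alpha(u))\cong[\beta]\circ E(1,u)\cong E(1,u)\circ[\delta]\cong E_Y(1,u).
  \]
  So $\alpha(u)\in\T u$ for all $u\in\U(A)$.  Take $u=\exp(\ima sa)$ with $a=a^*\in\Mult(A)$ and differentiate at $s=0$.  This shows that $\alpha(a)-a$ is a real scalar.  It vanishes because $a$ and $\alpha(a)$ have the same spectrum.
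\end{proof}

\begin{theorem}
  \label{the:rigidity}
  Let $\A$ and~$\B$ be admissible classes, and let $\Phi\colon\Corr_\A(1)\to\Corr_\B(1)$ be an equivalence of categories.  Then exactly one of the following holds:
  \begin{itemize}
  \item $\B=\A$ and~$\Phi$ is isomorphic to the identity functor;
  \item $\B=\{\bar A:A\in\A\}$ and~$\Phi$ is isomorphic to complex conjugation.
  \end{itemize}
  In both cases, the natural isomorphism is unique.
\end{theorem}

\begin{proof}
  We may assume~$\Phi$ to be normalised by Lemma~\ref{lem:normalised}.  Propositions \ref{pro:lift}, \ref{pro:linear} and~\ref{pro:natural} provide the natural isomorphism.  The description of~$\B$ follows because~$\Phi$ is essentially surjective and both classes are closed under Morita equivalence.  The remaining claims are Proposition~\ref{pro:unique}.
\end{proof}

\begin{corollary}
  Let $A$ and~$B$ be separable $\Cst$-algebras.  Some self-equivalence of $\Corr(1)$ maps~$A$ to an object isomorphic to~$B$ if and only if~$B$ is Morita equivalent to~$A$ or to its opposite.  The correspondence categories of the four classes in Example~\textup{\ref{exa:classes}} are pairwise inequivalent.\qed
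\end{corollary}

\section{Symmetries of the $2$-category}
\label{sec:two_category}

From now on, $\A$ is admissible and closed under conjugation.  We use homomorphisms of weak $2$-categories, transformations and modifications as in~\cite{BMZ,Leinster}.  We write composites as tensor products and suppress associators and unitors.

A homomorphism~$\Phi$ comes with natural unitaries $c_{E,F}\colon\Phi(E)\otimes\Phi(F)\to\Phi(E\otimes F)$.  Given a unitary intertwiner $\tau_E\colon\tilde\Phi(E)\to\Phi(E)$ for each~$E$, we may transport the structure of~$\Phi$ to an equivalent homomorphism~$\tilde\Phi$.  This replaces $c_{E,F}$ by $\tau_{E\otimes F}^{-1}\,c_{E,F}\,(\tau_E\otimes\tau_F)$.  Theorem~\ref{the:rigidity} says nothing about the action of~$\Phi$ on intertwiners or about the unitaries~$c_{E,F}$.  We are going to trivialise both.

\begin{theorem}
  \label{the:two_symmetries}
  Any self-equivalence of the weak $2$-category $\Corr_\A(2)$ is equivalent to exactly one of $\Id$ and $\Conj$.
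\end{theorem}

\begin{proof}
  The two are inequivalent by Proposition~\ref{pro:unique}.  Let~$\Phi$ be a self-equivalence.  We compose it with $\Conj$ if necessary and pass to an equivalent homomorphism.  By Theorem~\ref{the:rigidity}, we may then assume that $\Phi(A)=A$ for all objects and $\Phi(E)\cong E$ for all correspondences.  We show in four steps that~$\Phi$ is equivalent to~$\Id$.

  \emph{Step~1: there are unitaries $\tau_P\colon P\to\Phi(P)$ for all Hilbert modules $P\colon\C\to B$, which are natural for unitary operators.}

  It suffices to find, for one~$P$ in each isomorphism class, a unitary~$\tau_P$ with $\Phi(u)\tau_P=\tau_Pu$ for all unitaries~$u$ on~$P$.  Begin with arbitrary unitaries $\tau_A\colon\eta_A\to\Phi(\eta_A)$, and let $\theta_A(u)\defeq\tau_A^{-1}\Phi(u)\tau_A$ for $u\in\U(A)$.  Let $f\colon A\to\Mult(C)$ be a \Star{}representation.  We have $\eta_A\otimes[f]\cong\eta_C$, and $u\otimes1$ corresponds to $f(u)$.  So $\tau_A$, $\tau_C$ and $c_{\eta_A,[f]}$ identify $\Phi[f]$ with $[f']$ for a \Star{}representation~$f'$, and the naturality of~$c$ gives $f'\theta_A=\theta_Cf$.  Thus $(\theta_A)$ is a unitary lift of the identity functor.  By Propositions \ref{pro:natural} and~\ref{pro:unique}, each~$\theta_A$ is inner.  So we may choose~$\tau_A$ with $\theta_A=\Id$.

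  A general~$P$ is isomorphic to $\eta_C\otimes X$, where $C=\Comp(P)\in\A$ and~$X$ is~$P$ viewed as a correspondence from~$C$.  The unitaries on $\eta_C\otimes X$ are the operators $u\otimes1$ for $u\in\U(C)$.  Hence $c_{\eta_C,X}(\tau_C\otimes\sigma)$ has the required property for any isomorphism $\sigma\colon X\to\Phi(X)$.  For the module~$\eta_\C$, we take the unit constraint of~$\Phi$ as our unitary.

  \emph{Step~2: we may assume that~$\Phi$ fixes all correspondences and intertwiners, and that $c_{\eta_A,E}=1$ for all $E\colon A\to B$.}

  The unitary
  \[
  (\tau_{\eta_A}^{-1}\otimes1)\,c_{\eta_A,E}^{-1}\,\tau_{\eta_A\otimes E}\colon A\otimes_AE\to A\otimes_A\Phi(E)
  \]
  commutes with $u\otimes1$ for all $u\in\U(A)$.  So it is $1\otimes\tau_E$ for an isomorphism of correspondences $\tau_E\colon E\to\Phi(E)$.  This is natural in~$E$.  For $A=\C$, it is the unitary of Step~1, by the unit law.  Transport along~$\tau$ achieves our claim.

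  Now $c_{E,F}$ is a unitary on $E\otimes F$ that is natural in both variables, and the associativity law reads
  \begin{equation}
    \label{eq:cocycle}
    c_{P\otimes E,F}\,(c_{P,E}\otimes1)=c_{P,E\otimes F}\,(1\otimes c_{E,F}).
  \end{equation}
  For $P=\eta_A$, it gives $c_{E,F}=c_{|E|,F}$.

  Call a representation $H\colon B\to\C$ \emph{ample} if $H\cong H\otimes\ell^2$.  Call a Hilbert $B$-module~$P$ \emph{good} if there is a central unitary $z_P\in\Bound(P)$ with $c_{P,H}=z_P\otimes1$ for all ample~$H$.  Since there are faithful ample representations, $z_P$ is unique.  Hence it is natural for unitary operators.

  \emph{Step~3: all Hilbert modules are good.}

  First consider an ideal~$I$ of~$B$.  Let $H_1$ and~$H_2$ be non-zero ample representations with $IH_1\neq0$ and $IH_2=0$.  We claim that
  \begin{equation}
    \label{eq:local}
    c_{I,H_1\oplus H_2}=c_{I,H_1}\qquad\text{as operators on }IH_1.
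  \end{equation}
  The pair $E=(H_1,H_2)$ is a correspondence $B\to\C^2$.  Let $F\colon\C^2\to\C$ be either the first character or the sum of both characters.  Then $E\otimes F$ is $H_1$ or $H_1\oplus H_2$, respectively.  As Hilbert $\C^2$-modules, $I\otimes E\cong(\ell^2,0)$ and $|E|\cong(\ell^2,\ell^2)$.  By naturality, $c_{I\otimes E,F}$ and $1\otimes c_{|E|,F}$ act on $IH_1$ by scalars that only depend on~$F$.  Comparing~\eqref{eq:cocycle} for $P=I$ and the two choices of~$F$, we get~\eqref{eq:local} up to a scalar~$\kappa$ that is independent of $H_1$ and~$H_2$.  Apply this to the pair $(H_1\oplus H_2,H_2)$.  Since $H_2\oplus H_2\cong H_2$, naturality forces $\kappa=1$.

  Now let $E\colon B\to I$ be the correspondence~$I$, and let~$H$ be a representation of~$B$ with $IH=H$.  We may also view~$H$ as a representation of~$I$, and then $E\otimes_IH=H$.  Both $I\otimes_BE$ and~$|E|$ are isomorphic to~$\eta_I$.  So~\eqref{eq:cocycle} becomes $c_{I,H}=c_{I,E}\otimes1$.  The unitary $c_{I,E}\in\Mult(I)$ is central by naturality.  Any ample representation~$H$ is the sum of the ample representations $IH$ and $(IH)^\perp$.  Together with~\eqref{eq:local}, this shows that~$I$ is good.

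  For an arbitrary module~$P$ and ample~$H$, equation~\eqref{eq:cocycle} for $(\ell^2,P,H)$ is
  \[
  c_{\ell^2\otimes P,H}\,(c_{\ell^2,P}\otimes1)=c_{\ell^2,P\otimes H}\,(1\otimes c_{P,H}).
  \]
  By naturality, $c_{\ell^2,P}$ commutes with the unitaries on both tensor factors.  So it is $1\otimes y$ for a central unitary $y\in\Bound(P)$.  Operators of this form are exactly the central unitaries of $\Bound(\ell^2\otimes P)$.  The Hilbert space $P\otimes H$ is zero or isomorphic to~$\ell^2$, so $c_{\ell^2,P\otimes H}$ is multiplication by a fixed scalar.  Hence~$P$ is good if and only if $\ell^2\otimes P$ is good.  Finally, $P$ is a full, countably generated Hilbert module over the ideal~$I_P$.  This implies $\ell^2\otimes P\cong\ell^2\otimes I_P$ by \cite[Theorem~1.9]{MingoPhillips}.  So~$P$ is good.

  \emph{Step~4: the unitaries~$c$ form a coboundary.}

  For a correspondence~$E$, let $z_E\defeq z_{|E|}$.  It is central in $\Bound(E)$, so it is an automorphism of the correspondence, and it is natural in~$E$.  Take a faithful ample representation for~$F$ in~\eqref{eq:cocycle}.  Then $E\otimes F$ is ample as well, and we get $z_{P\otimes E}\,c_{P,E}=z_P\otimes z_E$ for all Hilbert modules~$P$.  Since~$c$ only depends on the underlying module of its first variable, the same equation holds for all correspondences~$P$.  Transport along~$z^{-1}$ therefore makes all $c_{E,F}$ trivial and does not change the action on intertwiners.  The unit constraints are then trivial by the unit law.  So we have reached the identity homomorphism.
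\end{proof}

\begin{theorem}
  \label{the:centre}
  Any invertible transformation from the identity of $\Corr_\A(2)$ to itself is isomorphic to the identity transformation.  The modifications from the identity transformation to itself are the scalars in~$\T$.
\end{theorem}

\begin{proof}
  An invertible transformation induces a natural automorphism of the identity of $\Corr_\A(1)$, which is trivial by Proposition~\ref{pro:unique}.  So we may assume that its arrows are identity correspondences.  It is then a natural family of automorphisms $V_E$ of the correspondences~$E$ with $V_{E\otimes F}=V_E\otimes V_F$.  By naturality, $V_{\eta_A}$ is a central unitary multiplier of~$A$, and $V_{\eta_\C}=1$.  Using these multipliers as a modification, we arrange that $V_{\eta_A}=1$ for all~$A$.  Then $V_E=V_{|E|}$.

  The scalar $V_{\ell^2}$ is~$1$ because $\ell^2\otimes\ell^2\cong\ell^2$.  Let~$P$ be a Hilbert $B$-module and let~$H$ be a faithful ample representation of~$B$.  The Hilbert spaces $H$ and $P\otimes H$ are zero or infinite-dimensional.  So $V_H=1$ and $V_P\otimes1=V_{P\otimes H}=1$.  Thus $V_P=1$, and $V_E=1$ for all~$E$.

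  A modification of the identity transformation is a family of central unitaries $w_A\in\U(A)$ with $w_A\xi=\xi w_B$ for all $E\colon A\to B$ and $\xi\in E$.  Taking $E=\eta_B$ gives $w_B=w_\C\in\T$.  Conversely, any scalar gives such a family.
\end{proof}

\section{Twisted actions}
\label{sec:twists}

Now we return to actions of a discrete group~$G$.  The automorphism group of~$A$ in $\Corr(1)$ is the Picard group $\Pic(A)$.  A weak action of~$G$ on~$A$, or a saturated Fell bundle with unit fibre~$A$, induces a homomorphism $G\to\Pic(A)$.  The problem of lifting such a homomorphism to a weak action is posed in terms of intertwiners.  Nevertheless, no symmetry of the ordinary category can change its answer:

\begin{corollary}
  Any self-equivalence~$\Phi$ of $\Corr_\A(1)$ lifts to a self-equivalence of $\Corr_\A(2)$, which is unique up to equivalence.  For any homomorphism $\rho\colon G\to\Pic(A)$, the lift gives a bijection between the equivalence classes of weak actions that induce~$\rho$ and of those that induce $\Phi\circ\rho$.
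\end{corollary}

\begin{proof}
  The first claim combines Theorems \ref{the:rigidity} and~\ref{the:two_symmetries}.  The bijection composes a morphism $G\to\Corr_\A(2)$ with the lift.
\end{proof}

The self-equivalences of $\Corr_\A(2)$, the invertible transformations and the modifications form a $3$-group $\Aut(\Corr_\A(2))$.  Let~$\mathcal X$ be its classifying space.  An \emph{action} of~$G$ on $\Corr_\A(2)$ is a map $BG\to\mathcal X$, and two actions are \emph{equivalent} if these maps are homotopic.  The homotopy fixed points of the trivial action are the weak actions of~$G$ in the sense of~\cite{BMZ}.  Each further action on $\Corr_\A(2)$ defines a twisted version of this notion.

Here are the known examples.  For a homomorphism $\varphi\colon G\to\Z/2$, let~$g$ act on $\Corr_\A(2)$ by $\Conj^{\varphi(g)}$, and denote this operation by a superscript~$g$.  Let~$\T_\varphi$ be the discrete group~$\T$ with the resulting $G$-action.  We may multiply the associativity modification of this strict action by a $3$-cocycle $c\colon G^3\to\T_\varphi$.  This gives an action that we denote by $(\varphi,c)$.  A homotopy fixed point consists of a $\Cst$-algebra~$A$, Morita equivalences $\alpha_g\colon A^g\to A$, and unitaries $\omega(g,h)\colon\alpha_g\circ\alpha_h^g\to\alpha_{gh}$ with
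\[
\omega(gh,k)\cdot\bigl(\omega(g,h)\circ1\bigr)
=c(g,h,k)\cdot\omega(g,hk)\cdot\bigl(1\circ\omega(h,k)^g\bigr).
\]
This is a weak action with anomaly~$c$, in which the elements outside $\ker\varphi$ act antilinearly.

\begin{theorem}
  \label{the:twists}
  Any action of a discrete group~$G$ on $\Corr_\A(2)$ is equivalent to one of the form $(\varphi,c)$.  The actions $(\varphi_1,c_1)$ and $(\varphi_2,c_2)$ are equivalent if and only if $\varphi_1=\varphi_2$ and $[c_1]=[c_2]^{\pm1}$ in $H^3(G,\T_{\varphi_1})$.
\end{theorem}

\begin{proof}
  By Theorems \ref{the:two_symmetries} and~\ref{the:centre}, the only non-zero homotopy groups of the connected space~$\mathcal X$ are $\pi_1=\Z/2$ and $\pi_3=\T$.  The generator $\Conj$ of~$\pi_1$ acts on~$\pi_3$ by inversion.  Since $\Conj$ is a strict involution, the fibration $\mathcal X\to B(\Z/2)$ with fibre $K(\T,3)$ has a section.

  Homotopy classes of maps $BG\to B(\Z/2)$ correspond to homomorphisms~$\varphi$.  The section lifts $B\varphi$ to the action $(\varphi,1)$.  By obstruction theory, taking the difference cocycle with this lift identifies the vertical homotopy classes of lifts with $H^3(G,\T_\varphi)$.  The action $(\varphi,c)$ has difference cocycle~$c$ by construction.  Two lifts are freely homotopic if and only if they lie in the same orbit of the fundamental group of the mapping space from $BG$ to $B(\Z/2)$ at~$B\varphi$.  This group is~$\Z/2$.  It fixes the lift given by the section and acts by inversion on the coefficients.
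\end{proof}

\begin{example}
  For $G=\Z/2$, the group $H^3(G,\T_\varphi)$ is~$\Z/2$ for trivial~$\varphi$ and zero otherwise.  So there are exactly three actions of~$\Z/2$ on $\Corr(2)$ up to equivalence: the trivial one, an anomalous one, and complex conjugation.  In particular, $\Corr(2)$ has only one real structure.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

Unitary intertwiners are needed to define weak actions on $\Cst$-algebras, but they are already encoded in the isomorphism classes of correspondences.  Gluing rigid correspondences along a common quotient recovers them.  As a result, the ordinary correspondence category has only one non-trivial symmetry, complex conjugation.  The correspondence $2$-category has the scalar phases in addition, and nothing else.  Hence antilinearity and anomalies account for all twists of weak actions that come from an action on the $2$-category.

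Our argument uses separability, and it uses the ideal structure of non-simple $\Cst$-algebras even to reconstruct simple ones.  It does not apply once correspondences are identified up to homotopy or approximate unitary equivalence.  We leave open which symmetries the resulting categories, or Kasparov's category, may have.

\end{document}
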